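\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewenvironment{proof}{{\bfseries Proof.}}{\qed\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\gq}{\Gamma_\Q}
\newcommand{\kx}{K[x]}
\newcommand{\ty}{\mathbf t}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inm}{\operatorname{in}_\mu}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[Okutsu frames]{Okutsu frames over arbitrary valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the equivalence between Okutsu frames and Mac Lane--Vaqui\'e chains from irreducible polynomials over henselian fields to all valuations on $\kx$, over any valued field. The degrees in a frame then need not divide each other. We determine exactly which sequences of degrees occur in each finite rank, and deduce a sharp bound for the depth of a polynomial. The same methods disprove a conjecture of Nart and Novacoski on the depth of defectless extensions.
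\end{abstract}

\maketitle

\section*{Introduction}
An extension of a valuation $v$ from a field $K$ to a finite extension $K(\theta)$ can be studied through the valuation $\nu(g)=v(g(\theta))$ on $\kx$. Mac Lane \cite{mcla} and Vaqui\'e \cite{Vaq} built $\nu$ by successive augmentations. In the normal form of \cite{MLV}, these make up a \emph{Mac Lane--Vaqui\'e (MLV) chain}
$$
\mu_0\longrightarrow\mu_1\longrightarrow\cdots\longrightarrow\mu_r\longrightarrow\mu_{r+1}=\nu,
$$
whose length is the \emph{depth} of $\nu$. Okutsu \cite{Ok}, working over local fields, looked instead for the monic polynomials of bounded degree with the largest \emph{weight} $\nu(g)/\deg g$. They form an \emph{Okutsu frame}.

For henselian $K$, Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e proved that frames and chains determine each other \cite[Thms.~4.4, 4.5]{AGNR}; the defectless case had been settled in \cite{defless}. They also showed \cite[Cor.~4.6]{AGNR} that the degrees in a frame satisfy
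\begin{equation}\label{div}
1=m_0\mid m_1\mid\cdots\mid m_r\mid m_{r+1}=n=[K(\theta):K]\qquad\mbox{($K$ henselian)}.
\end{equation}
In particular, the depth is at most $\log_2n$.

Several results are now available over non-henselian fields. Building on \cite{NNP}, Nart and Novacoski related MLV chains to \emph{Okutsu sequences}, which are defined by distances $v(\theta-\alpha)$ to algebraic elements \cite[Thm.~1.4]{Depth}. A weight is an average of such distances over all conjugates of $\alpha$, including those on other branches, so this is a different statement. Leloup \cite{Leloup} studied key degrees over arbitrary fields. As for (\ref{div}), it follows from \cite{Defect} that in rank one it can fail only at the last step. It holds at every vertically bounded limit step \cite{Minimal}, and along the regular chains of \cite{DM,DB2}, which are unchanged by henselization. We know of no earlier description of the degrees that can occur in general.

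In this paper we remove the henselian hypothesis from the main theorem of \cite{AGNR}, and we find the exact substitute for (\ref{div}). Start at some $m_\ell>1$, jump to the first later degree that it does not divide, and repeat. We call the resulting sequence a \emph{ladder}. We prove that $1=m_0<m_1<\cdots<m_r<n$ are the degrees of a frame over some field of rank $\rho$ if and only if
$$
\mbox{every ladder in $\{m_0,\dots,m_r\}$ has at most $\rho$ terms.}
$$
It follows that, in rank $\rho$,
$$
\dep(\nu)\le1+\frac{\log(n-1)}{\log\lambda_\rho},\qquad
\lambda_\rho=\min_{1\le j\le\rho}\left(\rho+j^2+j+1\right)^{1/(\rho+j)},
$$
with equality for infinitely many $n$. Here $\lambda_1=2$, $\lambda_2=5^{1/3}$ and $\lambda_3=6^{1/4}$.

Section \ref{secKP} recalls the facts on key polynomials that we use. Section \ref{secFrames} proves the equivalence of frames and chains for every valuation on $\kx$ (Theorems \ref{OkML} and \ref{MLOk}). The argument is a short modification of that of \cite{AGNR}. Its use is that weights are easy to follow when the valuation is coarsened, as we do in Section \ref{secCoarse}. Section \ref{secDeg} contains the classification of degrees (Theorem \ref{classify}) and the bound for the depth (Theorem \ref{bound}).

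Section \ref{secExt} deals with the depth of an extension $L/K$, that is, the least depth of a generator. Let $K$ be henselian and $L/K$ simple and defectless. Let $r,s$ be the minimal numbers of generators of $Lv/Kv$ and $vL/vK$. As a generalization of a theorem of Ore, Nart and Novacoski conjectured that $\max\{r,s\}\le\dep(L/K)\le r+s$ \cite[Conj.~3.2]{Depth}. We show that the depth is unbounded already for $r=s=1$, over a fixed complete discretely valued field of characteristic $p$ (Theorem \ref{counter}). The reader should be aware that a proof of the conjecture is announced in the preprint \cite{DB1}. Our theorem contradicts the upper bound stated there; we do not analyse that argument.

\section{Key polynomials and augmentations}\label{secKP}

Let $(K,v)$ be a valued field, $Kv$ its residue field and $\gq$ the divisible hull of its value group. Valuations on $\kx$ extend the given valuation on $K$, and take values in a divisible ordered group together with $\infty$. If the support $\nu^{-1}(\infty)$ is generated by a monic irreducible $F$, we call $\nu$ a \emph{finite leaf} of degree $\deg F$. It then amounts to a $\gq$-valued valuation on the field $\kx/(F)$. For composite and henselian valuations we refer to \cite{EP}.

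\subsection{Key polynomials}
Let $\cG_\mu$ be the graded algebra of a valuation $\mu$ on $\kx$, and $\inm g$ the initial term of $g$. A non-constant $g$ is \emph{$\mu$-minimal} if $\inm g$ divides no $\inm f$ with $0\le\deg f<\deg g$. A \emph{key polynomial} is a monic $\mu$-minimal polynomial whose initial term is prime. If $\phi$ is a key polynomial of minimal degree, we put $\deg\mu=\deg\phi$ and $\wt(\mu)=\mu(\phi)/\deg\phi$.

The \emph{truncation} of $\mu$ by a monic non-constant $g$ is the function $\mu_g(f)=\min_s\mu(a_sg^s)$, where $f=\sum a_sg^s$, $\deg a_s<\deg g$, is the $g$-expansion of $f$.

\begin{theorem}\cite[Props.~2.3, 3.7, Thm.~3.9]{KP}\label{univ}
Let $\phi$ be a key polynomial of minimal degree for $\mu$, and let $g$ be monic and non-constant. Then $\mu(g)/\deg g\le\wt(\mu)$, and the following are equivalent: equality holds; $g$ is $\mu$-minimal; $\mu_g=\mu$; the $\phi$-expansion of $g$ is $\phi^k+\sum_{s<k}a_s\phi^s$ with $\mu(a_s\phi^s)\ge k\mu(\phi)$ for all $s$.
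\end{theorem}

Valuations are ordered pointwise. For $\mu<\nu$, let $\ty(\mu,\nu)$ be the set of monic $\phi$ of least degree with $\mu(\phi)<\nu(\phi)$. There is a canonical homomorphism $\cG_\mu\to\cG_\nu$, which sends $\inm f$ to $\operatorname{in}_\nu f$ if $\mu(f)=\nu(f)$, and to zero otherwise.

\begin{lemma}\cite[Lem.~1.4]{AGNR}\label{tangent}
Let $\mu<\nu$. Every $\phi\in\ty(\mu,\nu)$ is a key polynomial for $\mu$, and a nonzero $f$ satisfies $\mu(f)<\nu(f)$ if and only if $\inm\phi\mid\inm f$. If $\mu<\mu'\le\nu$, then $\ty(\mu,\mu')=\ty(\mu,\nu)$. If $\nu$ has key polynomials, then $\deg\mu\le\deg\nu$ and $\wt(\mu)<\wt(\nu)$.
\end{lemma}

\subsection{Mac Lane--Vaqui\'e chains}
Given a key polynomial $\phi$ for $\mu$ and $\mu(\phi)<\gamma\le\infty$, the \emph{ordinary augmentation} $[\mu;\phi,\gamma]$ takes the value $\min\{\mu(a_s)+s\gamma\}$ on a $\phi$-expansion $\sum a_s\phi^s$.

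Let $\cA$ be a totally ordered family of valuations of degree $m$, with a first element $\mu$ and no last one. A polynomial is \emph{stable} if its value is eventually constant along $\cA$. Suppose that $\phi$ is a monic unstable polynomial of least degree, that $\deg\phi>m$, and that $\gamma>\omega(\phi)$ for all $\omega\in\cA$. The same formula, with the stable values of the $a_s$, defines the \emph{limit augmentation} $[\cA;\phi,\gamma]$ of $\mu$.

Both augmentations are valuations. If $\gamma=\infty$, then $\phi$ generates the support. Otherwise $\phi$ is a key polynomial of minimal degree for the augmentation \cite[Cors.~7.3, 7.13]{KP}.

An \emph{MLV chain} is a sequence of augmentations $\mu_0\to\mu_1\to\cdots$ of strictly increasing degrees, with $\deg\mu_0=1$ and $\phi_\ell\notin\ty(\mu_\ell,\mu_{\ell+1})$. Here $\phi_\ell$ is the polynomial defining $\mu_\ell$; thus $\phi_0$ is linear and $\mu_0(\sum a_s\phi_0^s)=\min\{v(a_s)+s\mu_0(\phi_0)\}$.

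\subsection{Residual polynomials}
Let $\mu$ be $\gq$-valued, with a key polynomial $\psi$ of minimal degree $M$. The homogeneous units of $\cG_\mu$ are the $\inm a$ with $0\le\deg a<M$ \cite[Prop.~3.5]{KP}. Their grades form a group $\Gamma^0_\mu$. Those of grade zero, together with $0$, form a finite extension $\kappa(\mu)$ of $Kv$. For a finite leaf, $\Gamma_\mu^0$ and $\kappa(\mu)$ denote its value group and its residue field.

Let $e$ be the order of $\mu(\psi)$ modulo $\Gamma_\mu^0$. Choose $u$ with $\deg u<M$ and $\mu(u)=e\mu(\psi)$, and put $\xi=(\inm\psi)^e/\inm u$. The following is proved in \cite[Secs.~4--6]{KP} and \cite[Secs.~4, 5]{MLV}; see also \cite[Sec.~2]{Depth}.

\begin{theorem}\label{residual}
{\rm(i)} The part of grade zero of $\cG_\mu$ is the polynomial ring $\kappa(\mu)[\xi]$.

{\rm(ii)} The key polynomials $Q$ with $\inm Q\ne\inm\psi$ are the monic polynomials with $\deg Q=efM$ and $\inm Q=(\inm u)^fR(\xi)$, for some monic irreducible $R\ne y$ of degree $f$ in $\kappa(\mu)[y]$. Every such $R$ occurs.

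{\rm(iii)} For $\mu'=[\mu;Q,\gamma]$, the canonical homomorphism induces an isomorphism $\kappa(\mu)[y]/(R)\simeq\kappa(\mu')$, and $\Gamma^0_{\mu'}$ is generated by $\Gamma^0_\mu$ and $\mu(\psi)$.

{\rm(iv)} In an MLV chain of a finite leaf, every extension $\kappa(\mu_{\ell+1})/\kappa(\mu_\ell)$ is simple.
\end{theorem}

\section{Okutsu frames and Mac Lane--Vaqui\'e chains}\label{secFrames}

Let $\nu$ be any valuation on $\kx$. The \emph{weight} of a monic non-constant $g$ is $\wt(g)=\nu(g)/\deg g$.

\defn A monic non-constant $\phi$ is a \emph{record} for $\nu$ if $\wt(\phi)>\wt(g)$ for all monic $g$ with $0<\deg g<\deg\phi$. We denote the set of degrees of records by
$$D(\nu)=\{1=m_0<m_1<\cdots\}.$$
If $m_\ell$ is its last element, we put $m_{\ell+1}=\infty$.

\defn An \emph{Okutsu frame} of $\nu$ is a list $[\Phi_0,\Phi_1,\dots]$, with one set $\Phi_\ell$ of records of degree $m_\ell$ for each $m_\ell\in D(\nu)$. The weights of the elements of $\Phi_\ell$ are required to be distinct, and cofinal among the weights of monic polynomials of degree $m_\ell$. If the latter have a maximum, we require $\#\Phi_\ell=1$.\medskip

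Frames clearly exist. Records are irreducible, since the weight of a product is an average of the weights of the factors. A monic polynomial of least degree among those of weight at least $\wt(g)$ is a record. Hence
\begin{equation}\label{OF}
g\mbox{ monic},\ 0<\deg g<m_{\ell+1}\ \Longrightarrow\ \wt(g)\le\wt(\chi)\mbox{ for some }\chi\in\Phi_\ell.
\end{equation}
In \cite[Sec.~4.1]{AGNR}, frames are defined by (\ref{OF}), with weights that increase from each set to the next. These conditions force the sets to consist of records and their degrees to exhaust $D(\nu)$. So the two definitions agree for finite leaves over henselian fields.

\begin{theorem}\label{OkML}
Let $(K,v)$ be any valued field and $\nu$ any valuation on $\kx$. Let $[\Phi_0,\Phi_1,\dots]$ be an Okutsu frame of $\nu$, and choose $\phi_\ell\in\Phi_\ell$.

{\rm(i)} A monic non-constant $\phi$ is a record if and only if either it generates the support of $\nu$, or $\nu_\phi$ is a valuation having $\phi$ as a key polynomial of minimal degree.

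{\rm(ii)} The truncations $\mu_\ell=\nu_{\phi_\ell}$ form an MLV chain. The step $\mu_\ell\to\mu_{\ell+1}$ is ordinary if $\#\Phi_\ell=1$. Otherwise it is a limit augmentation along
$$\cA_\ell=\{\nu_\chi\mid\chi\in\Phi_\ell,\ \nu(\chi)\ge\nu(\phi_\ell)\}.$$

{\rm(iii)} If $\deg f<m_{\ell+1}$, then $\nu_\chi(f)=\nu(f)$ for some $\chi\in\Phi_\ell$. Thus $\nu$ is the last node of the chain, or the stable limit of the last family $\cA_\ell$, or the stable limit of the infinite chain.
\end{theorem}

\begin{proof}
A generator of the support is obviously a record. If $\phi$ is a key polynomial of minimal degree for $\nu_\phi$, then a monic $g$ of smaller degree has $\nu(g)=\nu_\phi(g)$, and Theorem \ref{univ} gives $\wt(g)<\wt(\phi)$. This is the ``if'' part of (i).

The ``only if'' part is clear in degree one. We assume it in degree $m=m_\ell$, and deduce it in degree $m_{\ell+1}$, together with (ii) and (iii) for the index $\ell$. If $\nu(\phi_\ell)=\infty$, then $\mu_\ell=\nu$, there are no records of larger degree, and we are done. Otherwise, each $\chi\in\Phi_\ell$ gives a valuation $\nu_\chi\le\nu$ of degree $m$ and weight $\wt(\chi)$. For every monic $\chi'$ of degree $m$,
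\begin{equation}\label{same}
\nu_\chi(\chi')=\min\{\nu(\chi),\nu(\chi'-\chi)\}=\min\{\nu(\chi),\nu(\chi')\}.
\end{equation}
So, if $\nu(\chi')>\nu(\chi)$, then $\chi'\in\ty(\nu_\chi,\nu)$ and $\nu_{\chi'}=[\nu_\chi;\chi',\nu(\chi')]$. In particular, $\cA_\ell$ is totally ordered.

Say that $f$ is \emph{missed} if $\nu_\chi(f)<\nu(f)$ for all $\chi\in\Phi_\ell$. By Theorem \ref{univ}, every record of degree greater than $m$ is missed. Conversely, let $P$ be a monic missed polynomial of least degree. By (\ref{same}) and cofinality, $\deg P>m$.

If $\#\Phi_\ell=1$, then $P\in\ty(\mu_\ell,\nu)$ and $\nu_P=[\mu_\ell;P,\nu(P)]$. Otherwise $\cA_\ell$ has no last element. By Lemma \ref{tangent}, the missed polynomials are then exactly the unstable ones, and any other $f$ has stable value $\nu(f)$. Hence $\nu_P=[\cA_\ell;P,\nu(P)]$. In both cases, the ``if'' part of (i) shows that $P$ is a record.

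Therefore, the monic missed polynomials of least degree are exactly the records of degree $m_{\ell+1}$, and there are none if $m_{\ell+1}=\infty$. This gives (iii), and (i) in degree $m_{\ell+1}$. Taking $P=\phi_{\ell+1}$ gives (ii), because $\mu_\ell(\phi_\ell)=\nu(\phi_\ell)=\mu_{\ell+1}(\phi_\ell)$.
\end{proof}

At a limit step, the proof in \cite{AGNR} uses a minimality property of irreducible polynomials that requires $K$ to be henselian. We have avoided it by applying Theorem \ref{univ} to the limit augmentation itself.

By \cite[Thm.~2.21]{AFFGNR}, part (i) says that the records are precisely the abstract key polynomials of $\nu$. Part (iii) says that the union of a frame is a complete set of them. The converse below follows the proof of \cite[Thm.~4.4]{AGNR}.

\begin{theorem}\label{MLOk}
Let $\mu_0\to\cdots\to\mu_s$ be an MLV chain with $\mu_s\le\nu$ and $\mu_s(\phi_s)=\nu(\phi_s)$. Then each $\phi_\ell$ is a record for $\nu$ of degree $m_\ell$, and $\mu_\ell=\nu_{\phi_\ell}$. For $\ell<s$, the weights in degree $m_\ell$ have the maximum $\wt(\phi_\ell)$ if $\mu_\ell\to\mu_{\ell+1}$ is ordinary, and have no maximum otherwise. If $\mu_s=\nu$, there is a frame $[\Phi_0,\dots,\Phi_s]$ of $\nu$ with $\phi_\ell\in\Phi_\ell$ for all $\ell$.
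\end{theorem}

\begin{proof}
By Lemma \ref{tangent} and the hypotheses, $\mu_\ell$ and $\nu$ agree on $\phi_\ell$ and on all polynomials of smaller degree. So $\mu_\ell=\nu_{\phi_\ell}$, and $\phi_\ell$ is a record.

Let $g$ be monic with $0<\deg g<\deg\phi_{\ell+1}$. At an ordinary step, $\nu(g)=\mu_\ell(g)$, so $\wt(g)\le\wt(\phi_\ell)$. At a limit step, $\nu(g)=\omega(g)$ for some $\omega$ in the family. Take $\omega'>\omega$ in the family, and a key polynomial $\chi$ for $\omega'$ of degree $\deg\phi_\ell$. Then
$$\wt(g)\le\wt(\omega)<\wt(\omega')\le\wt(\chi).$$
In both cases no record has degree strictly between $\deg\phi_\ell$ and $\deg\phi_{\ell+1}$, and the claim on maxima follows. If $\mu_s=\nu$, no weight exceeds $\wt(\phi_s)$, which gives the last assertion.
\end{proof}

In particular, a finite leaf has $\dep(\nu)=\#D(\nu)-1$. We call a pair $m<m'$ of consecutive elements of $D(\nu)$ a \emph{step} of $\nu$. It is ordinary if and only if the weights in degrees less than $m'$ have a maximum.

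\section{Okutsu frames under coarsening}\label{secCoarse}

Let $\nu$ be a finite leaf of degree $n>1$, and $H$ a convex subgroup of $\gq$. Reducing values modulo $H$ gives a valuation $v_H$ on $K$ and a finite leaf $\nu_H$ extending it. The residue field of $\nu_H$ carries an $H$-valued valuation $\bar\nu$ induced by $\nu$. A strict inequality modulo $H$ is a strict inequality, so
\begin{equation}\label{coarse}
D(\nu_H)\subset D(\nu).
\end{equation}
For $H=\gq$ we have $D(\nu_H)=\{1,n\}$.

\subsection{The degrees hidden in a coarse step}
Let $H\ne\gq$, and let $M<M'$ be an ordinary step of $\nu_H$. Take a monic $\psi$ of degree $M$ and maximal $\nu_H$-weight, and a record $Q$ for $\nu_H$ of degree $M'$. Put $\mu=(\nu_H)_\psi$, so that $Q\in\ty(\mu,\nu_H)$. Let $e,u,\xi,R,f$ be as in Theorem \ref{residual}; thus $M'=efM$.

The canonical homomorphism embeds $\kappa=\kappa(\mu)$ in the residue field of $\nu_H$, and sends $\xi$ to a root $z\ne0$ of $R$. We define the \emph{residual leaf} of the step by
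$$
\eta(P)=\bar\nu(P(z)),\qquad P\in\kappa[y].
$$
It is a finite leaf over $(\kappa,\bar\nu)$, with support $(R)$.

\begin{proposition}\label{devissage}
Let $H\ne\gq$, and let $M<M'$ be a step of $\nu_H$. If it is a limit step, then $D(\nu)\cap[M,M']=\{M,M'\}$. If it is ordinary, then
$$
D(\nu)\cap[M,M']\subset\{M\}\cup eM\cdot D(\eta),
$$
with equality if $e=1$ or $f=1$. In all cases, $M$ divides every element of $D(\nu)$ that lies strictly between $M$ and $M'$.
\end{proposition}

\begin{proof}
At a limit step, every monic polynomial of degree less than $M'$ has smaller $\nu_H$-weight than some monic polynomial of degree $M$. The same then holds for $\nu$, which proves the first claim.

Suppose that the step is ordinary. Call a monic $g$ with $0<\deg g<M'$ \emph{extremal} if it has the same $\nu_H$-weight as $\psi$. The other monic polynomials in this range have smaller $\nu$-weight than all extremal ones. So a polynomial of degree in $(M,M')$ is a record for $\nu$ if and only if it is extremal and outweighs all extremal polynomials of smaller degree.

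Since $\nu_H=\mu$ in degrees less than $M'$, Theorem \ref{univ} describes the extremal polynomials. They are the $g=\psi^k+\sum_{s<k}a_s\psi^s$ with $0<k<ef$ and $\mu(a_s\psi^s)\ge k\mu(\psi)$. Equality here forces $s\equiv k\pmod e$. Writing $k=eq+j$ with $0\le j<e$, we get
$$
\inm g=(\inm\psi)^j(\inm u)^qP(\xi)
$$
for a monic $P\in\kappa[y]$ of degree $q$. Every such $P$ arises, because every homogeneous unit is the initial term of a polynomial of degree less than $M$.

The residue of $g/(\psi^ju^q)$ under $\nu_H$ is $P(z)$. Hence $\nu(g)=j\nu(\psi)+q\nu(u)+\eta(P)$. Likewise $\eta(y)=e\nu(\psi)-\nu(u)$. For the $\nu$-weight of $g$ this gives
\begin{equation}\label{scale}
M\wt(g)-\nu(\psi)=\frac{\eta(P)-q\,\eta(y)}{eq+j}.
\end{equation}

Let $g$ be a record with $k>1$. Comparison with $\psi$ shows that (\ref{scale}) is positive, so $q\ge1$. Then $j=0$, since otherwise the same $P$ would give a larger weight in the smaller degree $eqM$. For $j=0$, the right side of (\ref{scale}) is $(\eta(P)/q-\eta(y))/e$. Comparison with the smaller degrees having $j=0$ shows that $P$ is a record for $\eta$. As $f\in D(\eta)$, this proves the inclusion.

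If $e=1$, then always $j=0$, and (\ref{scale}) shows that every record for $\eta$ of degree $1<q<f$ lifts to a record for $\nu$. If $f=1$, both sides equal $\{M,M'\}$.
\end{proof}

\subsection{Steps where divisibility fails}
The second half of the next proof is a form of the result on vertically bounded families in \cite{Minimal}. We include it for completeness.

\begin{proposition}\label{fail}
Let $m<m'$ be a step of $\nu$ with $m\nmid m'$. There is a convex subgroup $H\ne0$ such that $m'\in D(\nu_H)$ and the step of $\nu_H$ ending at $m'$ is ordinary.
\end{proposition}

\begin{proof}
By Theorem \ref{univ}, $m<m'$ is a limit step. Let $\Phi$ be the set of degree $m$ in a frame, and $Q$ a record of degree $m'$. The initial segment $\Sigma$ of $\gq$ generated by $\nu(\Phi)$ has no maximum. Consider the convex subgroup $H=\{h\in\gq\mid h+\Sigma=\Sigma\}$.

Suppose that $\nu(\Phi)$ has a maximum modulo $H$, attained at $\chi$. Then $\Sigma$ is the initial segment generated by $\nu(\chi)+H$, so $H\ne0$. By (\ref{OF}), $\chi$ has maximal $\nu_H$-weight in degrees less than $m'$. Since $m\wt(Q)>\Sigma$, the $\nu_H$-weight of $Q$ is larger. Thus $H$ has the required properties.

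It remains to exclude that there is no such maximum. In that case there are $\chi_0,\chi_1\in\Phi$ with $\delta=\nu(\chi_1)-\nu(\chi_0)>H$. Let $k=\lfloor m'/m\rfloor$. As $\delta/k\notin H$, we can find $\chi\in\Phi$ with
$$\nu(\chi)\ge\nu(\chi_1),\qquad\nu(\chi)+\delta/k>\Sigma.$$
Let $Q=\sum_{s\le k}a_s\chi^s$ be the $\chi$-expansion, and choose $b$ with $\deg b<m$ and $ba_k\equiv1\pmod\chi$. Write $ba_s=c_s+q_s\chi$ with $\deg c_s,\deg q_s<m$. Then
$$
bQ=Q'+E,\qquad Q'=\sum c_s\chi^s,\quad E=\sum q_s\chi^{s+1},
$$
and $\deg Q'=km<m'$. By (\ref{same}), $\chi$ is a key polynomial for $\nu_{\chi_0}$, of value $\nu(\chi_0)$. Hence $\nu(q_s)+\nu(\chi_0)\ge\nu_{\chi_0}(ba_s)=\nu(ba_s)$, and so $\nu_\chi(E)\ge\nu_\chi(bQ)+\delta$.

For $\chi'\in\Phi$ with $\nu(\chi')>\nu(\chi)$, the $\chi'$-expansion of $Q$ gives
$$
\nu_{\chi'}(Q)\le\nu_\chi(Q)+k\left(\nu(\chi')-\nu(\chi)\right)<\nu_\chi(Q)+\delta.
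$$
Therefore $\nu_{\chi'}(bQ)<\nu_{\chi'}(E)$, and $\nu_{\chi'}(Q')=\nu(b)+\nu_{\chi'}(Q)$. Since $Q$ is unstable, so is $Q'$. This contradicts Theorem \ref{OkML}(iii).
\end{proof}

\section{The degrees of an Okutsu frame}\label{secDeg}

\subsection{Ladders}
In this section, $S$ and $S'$ denote finite sets of positive integers containing $1$.

\defn A \emph{ladder} in $S$ is a sequence $1<n_0<\cdots<n_k$ in $S$ such that each $n_{i+1}$ is the least element of $S$ that exceeds $n_i$ and is not a multiple of $n_i$. The \emph{height} $h(S)$ is the largest number of terms of a ladder, with $h(\{1\})=0$.\medskip

Thus $h(S)\le1$ means that $S$ is totally ordered by divisibility. Put $S*S'=S\cup(\max S)\cdot S'$. A set other than $\{1\}$ is \emph{indecomposable} if it is not such a product with both factors different from $\{1\}$. Every $S$ is a product, possibly empty, of indecomposable sets.

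\begin{lemma}\label{height}
We have $h(S*S')=\max\{h(S),h(S')\}$. For $n>\max S$ we have $h(S\cup\{n\})\le h(S)+1$, with equality if $S\cup\{n\}$ is indecomposable.
\end{lemma}

\begin{proof}
An element of $S$ that divides all larger elements of $S$ also divides all larger elements of $S*S'$. So the ladders in $S*S'$ are those in $S$, and those in $S'$ multiplied by $\max S$. The inequality is clear. In an indecomposable set, no element other than $1$ and the maximum divides all larger ones, so every ladder can be continued up to the maximum.
\end{proof}

\begin{theorem}\label{ladder}
Let $\nu$ be a finite leaf over any valued field, and let $n_0<\cdots<n_k$ be a ladder in $D(\nu)$. There are convex subgroups $0=H_0\subsetneq\cdots\subsetneq H_k$ of $\gq$ such that $n_i\in D(\nu_{H_i})$ for all $i$. Moreover, for $i<k$, the valuation induced by $v_{H_i}$ on the residue field of $v_{H_{i+1}}$ is not henselian.
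\end{theorem}

\begin{proof}
Suppose that $H_i$ has been found, with $i<k$. Since $1<n_i<\deg\nu$, we have $H_i\ne\gq$. Let $M$ be the largest element of $D(\nu_{H_i})$ less than $n_{i+1}$. Then $n_i\le M<n_{i+1}$, so $n_i\mid M$ and $M\nmid n_{i+1}$. By Proposition \ref{devissage}, $n_{i+1}$ belongs to $D(\nu_{H_i})$. Proposition \ref{fail}, applied to the step $M<n_{i+1}$ of $\nu_{H_i}$, gives $H_{i+1}\supsetneq H_i$ such that $\nu_{H_{i+1}}$ has an ordinary step $M_0<n_{i+1}$.

Suppose that the induced valuation is henselian. If $H_{i+1}=\gq$, this valuation is $v_{H_i}$, and (\ref{div}) gives $M\mid n_{i+1}$. Otherwise, Proposition \ref{devissage} for $\nu_{H_i}$ and $H_{i+1}/H_i$ places $M$ and $n_{i+1}$ in a set $\{M_0\}\cup eM_0\cdot D(\eta)$. Here $\eta$ is a leaf over a finite extension of a henselian field, so (\ref{div}) again gives $M\mid n_{i+1}$. Both cases are contradictory.
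\end{proof}

\subsection{Classification}
Say that $(K,v)$ \emph{has property} $(*_\rho)$ if $v$ is a composite of $\rho$ discrete rank-one valuations, each defined on a field that carries a second, inequivalent, discrete rank-one valuation. An example is $k(t_1,\dots,t_\rho)$ with the lexicographic valuation, for any field $k$. The property passes to finite extensions of $K$, with any extension of $v$.

\begin{theorem}\label{classify}
Let $\rho\ge1$ and $n>\max S$ be integers. The following are equivalent.
\begin{enumerate}
\item[(a)] $D(\nu)=S\cup\{n\}$ for a finite leaf $\nu$ over some valued field of rank $\rho$.
\item[(b)] $h(S)\le\rho$.
\item[(c)] Over every field with property $(*_\rho)$, there is a finite leaf $\nu$ with $D(\nu)=S\cup\{n\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a). Assume (a), and apply Theorem \ref{ladder} to a ladder $n_0<\cdots<n_k$ in $S$. As $1<n_k<n$, we have $H_k\ne\gq$. So there are $k+1$ proper convex subgroups, and (b) follows.

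We prove that (b) implies (c) by induction on $\rho$. Let $w$ be the rank-one coarsening of $v$, and $\bar v$ the valuation induced by $v$ on $Kw$. Write $S=B_0*\cdots*B_{s-1}$ with indecomposable factors, and put $M_0=1$, $M_{i+1}=M_i\max B_i$. By Lemma \ref{height}, removing the maximum from $B_i$ leaves a set of height at most $\rho-1$. In particular, $\#B_i=2$ if $\rho=1$. Put
$$
(e_i,f_i)=\begin{cases}(\max B_i,\,1),&\mbox{if }\#B_i=2,\\ (1,\,\max B_i),&\mbox{otherwise.}\end{cases}
$$

\emph{Step 1: a chain over $(K,w)$.} We construct monic polynomials $\psi_0,\dots,\psi_s$ of degrees $M_i$, and an MLV chain $\mu_0\to\cdots\to\mu_{s-1}$ of ordinary augmentations. At the same time we construct a tower of valued fields $(\kappa_i,\bar v_i)$, $0\le i\le s$, with $\kappa_i=\kappa(\mu_i)$ for $i<s$. Start with $\psi_0=x$ and $(\kappa_0,\bar v_0)=(Kw,\bar v)$.

Given $\psi_i$ with $i<s$, let $\mu_i=[\mu_{i-1};\psi_i,\gamma_i]$; for $i=0$, take the monomial valuation with $\mu_0(x)=\gamma_0$. The group $\Gamma^0_{\mu_i}\subset\Q$ is cyclic and independent of $\gamma_i$. So we can choose $\gamma_i\in\Q$ large and of order $e_i$ modulo this group.

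If $\#B_i=2$, let $\eta_i$ be the leaf over $(\kappa_i,\bar v_i)$ with support generated by $R_i=y-1$. Otherwise $(\kappa_i,\bar v_i)$ has property $(*_{\rho-1})$. By induction it has a finite leaf $\eta_i$ with $D(\eta_i)=B_i$, whose support is generated by a monic $R_i$ of degree $f_i$. By Theorem \ref{residual}, $R_i$ lifts to a key polynomial $\psi_{i+1}$ for $\mu_i$ of degree $M_{i+1}$. We give $\kappa_{i+1}=\kappa_i[y]/(R_i)$ the valuation $\bar v_{i+1}$ induced by $\eta_i$.

If $s>0$, the leaf $[\mu_{s-1};\psi_s,\infty]$ has ramification index $\prod e_i$ and residual degree $\prod f_i$, whose product is $M_s$. By the fundamental inequality, it gives the only extension of $w$ to $\kx/(\psi_s)$. Extend $w$ to an algebraic closure of the completion $\widehat K$. Then every root $\alpha$ of $\psi_s$ satisfies $w(\psi_i(\alpha))=\gamma_i$ for $i<s$.

\emph{Step 2: the last degree.} Take a monic $G\in\kx$ of degree $n-M_s$, coprime to $\psi_s$. By weak approximation, there is a monic $F\in\kx$ of degree $n$ that is Eisenstein for the second valuation of $K$, and as $w$-close to $\psi_sG$ as we wish. By Hensel's lemma, $F$ has a monic factor $\widehat\psi\in\widehat K[x]$ of degree $M_s$, close to $\psi_s$. A root $\theta$ of $\widehat\psi$ is then close to a root of $\psi_s$.

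So we may assume that the finite leaf $\omega(g)=w(g(\theta))$, with support $(F)$, satisfies $\omega(\psi_i)=\gamma_i$ for $i<s$, and $\omega(\psi_s)>\mu_{s-1}(\psi_s)$ if $s>0$. Define $\mu_s$ as in Step 1, with $\gamma_s=\omega(\psi_s)$. Comparing on $\psi_i$-expansions gives $\mu_i\le\omega$ for all $i\le s$. By Theorem \ref{MLOk}, $D(\omega)$ begins with the ordinary steps $M_0<\cdots<M_s$. Monic approximations to $\widehat\psi$ in $\kx$ have unbounded $\omega$-weights, so no record has degree in $(M_s,n)$. Hence
$$D(\omega)=\{M_0,\dots,M_s,n\},$$
and the last step is a limit step. If $\rho=1$, we take $\nu=\omega$.

\emph{Step 3: refinement.} The canonical homomorphisms embed the tower $\kappa_0\subset\cdots\subset\kappa_s$ in the residue field of $\omega$. Extend $\bar v_s$ to that field and compose it with $\omega$. This gives an extension of $v$ to $K(\theta)$, hence a finite leaf $\nu$ having $\omega$ as a coarsening. By construction, the residual leaf of the step $M_i<M_{i+1}$ is $\eta_i$. Proposition \ref{devissage} gives $D(\nu)\cap[M_i,M_{i+1}]=M_i\cdot B_i$ and $D(\nu)\cap[M_s,n]=\{M_s,n\}$. Thus $D(\nu)=S\cup\{n\}$.
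\end{proof}

For example, the degrees $1,2,3$ occur in rank one, while $1,2,3,4$ need rank two. Since $h(S)<\#S$, every finite increasing sequence starting at $1$ occurs in some rank.

\subsection{The largest depth in a given rank}
Recall the constants $\lambda_\rho$ from the Introduction, where $j$ runs over integers. We write $t_+=\max\{t,0\}$.

\begin{lemma}\label{growth}
Let $\#S=r+1$ and $h(S)\le\rho$. Then $\max S\ge r+1+(r-\rho)_+^2$. If $\rho\ge1$, then also $\max S\ge\lambda_\rho^{\,r}$.
\end{lemma}

\begin{proof}
Both claims are proved by induction on $r$, the case $r=0$ being trivial.

For indecomposable $S$, the first claim follows by removing the maximum and using Lemma \ref{height}. Otherwise let $S=S_1*S_2$, with $\#S_i=r_i+1$ and $r_1\ge r_2\ge1$. Put $j_i=(r_i-\rho)_+$, so that $(r-\rho)_+\le j_1+r_2$. We have
$$
(r_1+1+j_1^2)(r_2+1+j_2^2)-(r+1)-(j_1+r_2)^2\ \ge\ r_2\left(r_1-r_2+j_1^2-2j_1+j_2^2\right).
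$$
The right side is nonnegative if $r_1>r_2$. It is also nonnegative if $r_1=r_2$, since then $j_1=j_2$. This proves the first claim.

The second claim is clear for $\rho=1$, and is multiplicative under $*$. So let $\rho\ge2$ and $S$ be indecomposable. If $r\le\rho$, then $\max S\ge r+1\ge(\rho+1)^{r/\rho}\ge\lambda_\rho^r$, as we see by taking $j=\rho$. If $\rho<r\le2\rho$, use the first claim and $j=r-\rho$. If $r>2\rho$, removing the maximum gives $\max S\ge\lambda_{\rho-1}^{r-1}$, and it suffices to show that
\begin{equation}\label{ratio}
\log\lambda_\rho\le\frac{2\rho}{2\rho+1}\log\lambda_{\rho-1}.
\end{equation}
Write $\lambda_{\rho-1}=A^{1/t}$, with $A=\rho+j^2+j$, $t=\rho-1+j$ and $1\le j<\rho$. Then $(t+1)\log\lambda_\rho\le\log(A+1)\le\log A+1/A$. So (\ref{ratio}) follows from
$$
A\log A\ge\frac{(2\rho+1)(\rho-1+j)}{\rho+1-j}.
$$
For $j=1$ this reads $A\log A\ge2A-3$, which holds for all $A>0$. For $j\ge2$ we have $A\ge9$, so $\log A>2$. Also $(j+1)(\rho+1-j)\ge2\rho$, whence
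$$2A(\rho+1-j)\ge2\rho(\rho+1+j)>(2\rho+1)(\rho-1+j).$$
This proves (\ref{ratio}).
\end{proof}

\begin{theorem}\label{bound}
Every finite leaf $\nu$ of degree $n>1$ over a valued field of finite rank $\rho\ge1$ satisfies
$$\dep(\nu)\le1+\log(n-1)/\log\lambda_\rho.$$
Over each field with property $(*_\rho)$, equality is attained for infinitely many $n$.
\end{theorem}

\begin{proof}
The bound follows from Theorem \ref{classify} and Lemma \ref{growth}, with $S=D(\nu)\setminus\{n\}$.

Let $j$ attain the minimum defining $\lambda_\rho$, and let $I=\{1,\dots,j+1\}$. Form $B$ by adding to $I*I$ the $\rho-j$ integers that follow $(j+1)^2$. Then $\#B=\rho+j+1$ and $\max B=\lambda_\rho^{\rho+j}$. By Lemma \ref{height}, every power $S=B*\cdots*B$ has height at most $\rho$. Theorem \ref{classify}, with $n=1+\max S$, gives a leaf for which equality holds.
\end{proof}

\section{The depth of a defectless extension}\label{secExt}

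For a finite simple extension $L/K$ of valued fields, $\dep(L/K)$ is the least depth of a leaf $v_\theta(g)=v(g(\theta))$ with $L=K(\theta)$. We shall construct extensions with a sequence of coarsenings for which each inclusion (\ref{coarse}) is strict, whatever the generator.

\begin{lemma}\label{tower}
Let $L=K(\theta)$. Let $E(m)\subset Lv$ be the set of residues of the $g(\theta)$ with $\deg g<m$ and $v(g(\theta))\ge0$. As $m$ runs over $D(v_\theta)$, the sets $E(m)$ form a tower of simple field extensions from $Kv$ to $Lv$.
\end{lemma}

\begin{proof}
This is obvious if $v$ is trivial. In general, $E(m_\ell)$ is the image of $\kappa(\mu_\ell)$ for the chain of Theorem \ref{OkML}, and Theorem \ref{residual}(iv) applies.
\end{proof}

\subsection{A tower with few subfields}
Let $K$ have characteristic $p>0$. Fix $k\ge1$ and put $q=p^k$. Given $a,b,u,y_1,\dots,y_k\in K$, put $z_0=a$, $\pi_0=b$, and choose algebraic elements with
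\begin{equation}\label{eqs}
z_i^p+u\,y_i^p\,\pi_i=z_{i-1},\qquad \pi_i^p+(u+1)\,y_i^p\,z_i=\pi_{i-1},\qquad1\le i\le k.
\end{equation}
Let $L=K(z_k,\pi_k)$. The $i$-th step of this tower is spanned by the $p^2$ monomials $z_i^\alpha\pi_i^\beta$ with $0\le\alpha,\beta<p$. For the same reason, all $z_i,\pi_i$ are integral over $\F_p[a,b,u,y_1,\dots,y_k]$.

If $u(u+1)y_i\ne0$, the $i$-th step is generated by $z_i$. It is then separable, because eliminating $\pi_i$ gives
\begin{equation}\label{additive}
z_i^{p^2}-c_iz_i=z_{i-1}^p-u^py_i^{p^2}\pi_{i-1},\qquad c_i=u^p(u+1)\,y_i^{p(p+1)}.
\end{equation}

\begin{proposition}\label{deep}
Let $v_0,\dots,v_k$ be henselian valuations on $K$, each a coarsening of the previous one, with residue fields $K_0,\dots,K_k$. Suppose that $a,b,u,y_1,\dots,y_k$ are $v_0$-integral, and denote their residues by the same letters. Assume that
\begin{enumerate}
\item[(a)] $v_{i-1}(y_i)>0$ and $v_i(y_i)=0$, for $1\le i\le k$;
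\item[(b)] $a,b,u$ are $p$-independent in every $K_j$;
\item[(c)] $\F_p(u)$ is algebraically closed in $K_0$.
\end{enumerate}
Then $L/K$ is separable of degree $q^2$. It has depth at least $k+1$ for $v_0$, and for every valuation of which $v_0$ is a coarsening.
\end{proposition}

\begin{proof}
Let $L_j$ be the residue field of $L$ for $v_j$, and put $S_{i,j}=K_j(z_i,\pi_i)\subset L_j$. The field $K_j$ carries a henselian valuation with residue field $K_{j-1}$. We call the passage from $L_j$ to $L_{j-1}$ \emph{reduction}.

In $L_0$ we have $z_k^q=a$ and $\pi_k^q=b$, so $[S_{k,0}:K_0]=q^2$. Also $[L:K]\le q^2$, and degrees do not increase on passing to residue fields. Hence $[L:K]=q^2$, $L_j=S_{k,j}$ and $[S_{i,j}:S_{i-1,j}]=p^2$ for all $i,j$. Moreover, reduction preserves the degree of every intermediate field of $L_j/K_j$, and takes $S_{i,j}$ to $S_{i,j-1}$. By (a), $S_{j,j}/K_j$ is separable, and
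\begin{equation}\label{insep}
L_j\simeq S_{j,j}[X,Y]\big/\big(X^{p^{k-j}}-z_j,\ Y^{p^{k-j}}-\pi_j\big).
\end{equation}
In Steps 1 and 2 we fix $j\ge1$ and write $S=S_{j,j}$, $S'=S_{j-1,j}$.

\emph{Step 1: no field lies strictly between $S'$ and $S$.} Otherwise, $z_j$ has a minimal polynomial $g$ of degree $p$ over such a field. By (\ref{additive}), the difference $\epsilon$ of two distinct roots of $g$ satisfies $\epsilon^{p^2-1}=c_j$. So $g'(z_j)^{p^2-1}=c_j^{p-1}$. Taking norms from $S$ to $K_j$, we find that
$$\left(u^p(u+1)\right)^{(p-1)p^{2j}}$$
is a $(p^2-1)$-th power in $K_j$. It is then such a power in $K_0$, and in $\F_p(u)$ by (c). But its order at $u=-1$ is not divisible by $p^2-1$.

\emph{Step 2: $S'$ has no proper purely inseparable extension in $L_j$.} We use absolute K\"ahler differentials. For $i\le j$, equations (\ref{eqs}) give in $\Omega_S$
\begin{equation}\label{diff}
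uy_i^p\,d\pi_i=dz_{i-1}-y_i^p\pi_i\,du,\qquad(u+1)y_i^p\,dz_i=d\pi_{i-1}-y_i^pz_i\,du.
\end{equation}
By (b) and the separability of $S/K_j$, the elements $da,db,du$ are linearly independent. By (\ref{diff}) and induction, so are $dz_i,d\pi_i,du$ for each $i\le j$.

Let $c\in S'$ be a $p$-th power in $L_j$. By (\ref{insep}), a derivation of $S$ that kills $z_j$ and $\pi_j$ extends to $L_j$, so it kills $c$. Thus $dc$ lies in the span of $dz_j$ and $d\pi_j$. By (\ref{diff}),
$$
dc=A\,dz_{j-1}+B\,d\pi_{j-1}-y_j^p\,(A\pi_j+Bz_j)\,du\quad\mbox{for some }A,B\in S.
$$
Now $\Omega_S=S\otimes_{S'}\Omega_{S'}$, and the four differentials in this identity come from $\Omega_{S'}$. Hence $A$, $B$ and $A\pi_j+Bz_j$ lie in $S'$. As $1,z_j,\pi_j$ are linearly independent over $S'$, we get $A=B=0$. So $dc=0$ in $\Omega_{S'}$, and $c$ is a $p$-th power in $S'$.

\emph{Step 3: an intermediate field $E$ of $L_j/K_j$ either contains $S_{j,j}$, or equals $S_{i,j}$ for some $i<j$.} We use induction on $j$, the case $j=0$ being trivial. Let $\bar E$ be the reduction of $E$.

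If $\bar E\supset S_{i,j-1}$ with $i\le j-1$, then $E\supset S_{i,j}$. Indeed, take a primitive element $\bar\alpha$ of the separable extension $S_{i,j-1}/K_{j-1}$, and a monic lift to $K_j[x]$ of its minimal polynomial. This lift has a unique root in $L_j$ reducing to $\bar\alpha$. By Hensel's lemma the root lies in both $E$ and $S_{i,j}$, and by degrees it generates $S_{i,j}$.

By induction there are two cases. If $\bar E=S_{i,j-1}$ with $i<j-1$, then $E=S_{i,j}$ by degrees. Otherwise $\bar E\supset S_{j-1,j-1}$, so $E\supset S_{j-1,j}$. If moreover $E\not\supset S_{j,j}$, Step 1 gives $E\cap S_{j,j}=S_{j-1,j}$. Then $E/S_{j-1,j}$ is purely inseparable by (\ref{insep}), and trivial by Step 2.

\emph{Step 4: counting degrees.} Let $L=K(\theta)$. Write $D_j$ and $E_j(m)$ for the objects of Lemma \ref{tower} with respect to $v_j$. By definition, $E_{j-1}(m)$ is the reduction of $E_j(m)$. By (\ref{coarse}), $D_j\subset D_{j-1}$.

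Fix $j\ge1$. There are consecutive $M<M'$ in $D_j$ such that $E_j(M')$ contains $S_{j,j}$ and $E_j(M)$ does not. By Step 3, $E_j(M)\subset S_{j-1,j}$. Reducing, we obtain
$$
E_{j-1}(M)\subset S_{j-1,j-1}\subset S_{j,j-1}\subset E_{j-1}(M').
$$
The middle extension has degree $p^2$ and is generated by $p$-th roots, so it has infinitely many intermediate fields. By Steinitz's theorem, the outer extension is not simple. By Lemma \ref{tower}, $M$ and $M'$ are not consecutive in $D_{j-1}$.

Thus $\{1,q^2\}\subset D_k\subsetneq\cdots\subsetneq D_0$, and $\#D_0\ge k+2$. The last assertion follows from (\ref{coarse}).
\end{proof}

\subsection{Counterexamples}
Proposition \ref{deep} applies directly to the iterated Laurent series field $K=K_0(\!(y_1)\!)\cdots(\!(y_k)\!)$, where $K_0$ is one of
$$
\F_p(u,a,b),\qquad\F_p(u,a)(\!(b)\!),\qquad\F_p(u)(\!(a)\!)(\!(b)\!).
$$
Here $L_0=K_0(a^{1/q},b^{1/q})$. Give $K$ its natural valuation, of rank $k$, $k+1$ or $k+2$. Then $L/K$ is defectless, and the numbers of generators $(r,s)$ are $(2,0)$, $(1,1)$ and $(0,2)$, respectively. So the depth is unbounded for each pair with $r+s=2$, and \cite[Conj.~3.2]{Depth} already fails in degree $p^4$. We finish by transferring the example to rank one.

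\begin{theorem}\label{counter}
Let $K=\F_p(u,a)(\!(b)\!)$, with the $b$-adic valuation $v$. For every $k\ge1$ there is a separable defectless extension $L/K$ of degree $p^{2k}$ such that $Lv/Kv$ is simple of degree $p^k$, $vL/vK$ is cyclic of order $p^k$, and $\dep(L/K)=k+1$. No simple extension of $K$ with these degrees and a simple residue extension has larger depth.
\end{theorem}

\begin{proof}
For nonzero $y_1,\dots,y_k\in K$ of positive value, let $L_y$ be defined by (\ref{eqs}). The residue of $z_k$ is $a^{1/q}$, and $v(\pi_i)=p^{-i}$ by induction. So $L_y/K$ is separable and defectless of degree $q^2$, with the stated residue field and value group.

The monomials $\prod z_i^{\alpha_i}\pi_i^{\beta_i}$, with exponents less than $p$, form a basis of $L_y$. Its structure constants are fixed polynomials in $a,b,u,y_1,\dots,y_k$. Values in $L_y$ are compared through norms to $K$, and the definition of a record involves only polynomials of degree at most $q^2$. Hence the assertion

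\begin{quote}
there are nonzero $y_1,\dots,y_k$ of positive value such that every generator $\theta$ of $L_y$ has $\#D(v_\theta)\ge k+2$
\end{quote}

\noindent is a first-order sentence about the valued field $K$, with parameters $a,b,u$. By \L o\'s's theorem, it suffices to prove it in a nonprincipal ultrapower $\widetilde K$ of $K$ indexed by $t\in\mathbb N$. This field is henselian.

For $0\le i\le k$, let $y_i\in\widetilde K$ be the class of the sequence $(b^{\,t^i})_t$; thus $y_0=b$. Let $v_i$ be the coarsening of $v$ by the convex subgroup generated by $v(y_i)$. Condition (a) of Proposition \ref{deep} is clear.

The identity
$$
v\Big(\sum\nolimits_{0\le\alpha,\beta,\gamma<p}c_{\alpha\beta\gamma}^p\,a^\alpha b^\beta u^\gamma\Big)=\min v\big(c_{\alpha\beta\gamma}^p\,b^\beta\big)
$$
holds for all $c_{\alpha\beta\gamma}$ in $K$, hence in $\widetilde K$. Since $v_j(b)=0$, the sum is a $v_j$-unit whenever the $c_{\alpha\beta\gamma}$ are $v_j$-integral and one of them is a $v_j$-unit. This is (b).

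Finally, $K_0$ has a valuation that is trivial on $\F_p(u)$, and whose residue field is an ultrapower of $\F_p(u,a)$. Any algebraic extension of $\F_p(u)$ inside $K_0$ embeds in this residue field, where $\F_p(u)$ is algebraically closed. This is (c). So the sentence holds, and $\dep(L_y/K)\ge k+1$ for some $y_1,\dots,y_k\in K$.

For the upper bound, let $L=K(\theta_0)$ have degree $q^2$, and suppose that the residue of $z\in L$ has degree $q$ over $Kv$. Since $L/K$ has finitely many intermediate fields, $\theta=z+c\theta_0$ is a generator for all but finitely many $c\in K$. Choose such a $c$ with $v(c\theta_0)>0$. Every monic $g$ of degree less than $q$ then has $v_\theta(g)\le0=v_\theta(x)$. So the elements of $D(v_\theta)$ other than $1$ are at least $q$, and they divide $q^2$ by (\ref{div}). There are at most $k+1$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFFGNR} M. Alberich-Carrami\~nana, A. F. Boix, J. Fern\'andez, J. Gu\`ardia, E. Nart, J. Ro\'e, \emph{Of limit key polynomials}, Illinois J. Math. {\bf65} (2021), 201--229.

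\bibitem{AGNR} M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart, J. Ro\'e, \emph{Okutsu frames of irreducible polynomials over henselian fields}, arXiv:2111.02811.

\bibitem{DM} A. Dutta, W. Mahboub, \emph{Common extensions of valuations to rational function fields}, arXiv:2607.11381.

\bibitem{DB1} N. Dwivedi, A. Bishnoi, \emph{On simple extensions generated by key polynomials}, arXiv:2609.15450.

\bibitem{DB2} N. Dwivedi, A. Bishnoi, \emph{On regular Mac Lane--Vaqui\'e chains}, arXiv:2609.23443.

\bibitem{EP} A. J. Engler, A. Prestel, \emph{Valued Fields}, Springer, Berlin, 2005.

\bibitem{Leloup} G. Leloup, \emph{Key polynomials, separate and immediate valuations, and simple extensions of valued fields}, arXiv:1809.07092.

\bibitem{mcla} S. Mac Lane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. {\bf40} (1936), 363--395.

\bibitem{defless} N. Moraes de Oliveira, E. Nart, \emph{Defectless polynomials over henselian fields and inductive valuations}, J. Algebra {\bf541} (2020), 270--307.

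\bibitem{KP} E. Nart, \emph{Key polynomials over valued fields}, Publ. Mat. {\bf64} (2020), 195--232.

\bibitem{MLV} E. Nart, \emph{MacLane--Vaqui\'e chains of valuations on a polynomial ring}, Pacific J. Math. {\bf311} (2021), 165--195.

\bibitem{Defect} E. Nart, J. Novacoski, \emph{The defect formula}, arXiv:2207.11119.

\bibitem{Minimal} E. Nart, J. Novacoski, \emph{Minimal limit key polynomials}, arXiv:2311.13558.

\bibitem{Depth} E. Nart, J. Novacoski, \emph{Depth of extensions of valuations}, arXiv:2503.00850.

\bibitem{NNP} E. Nart, J. Novacoski, G. Peruginelli, \emph{A topological approach to key polynomials}, arXiv:2404.08357.

\bibitem{Ok} K. Okutsu, \emph{Construction of integral basis I, II}, Proc. Japan Acad. Ser. A {\bf58} (1982), 47--49, 87--89.

\bibitem{Vaq} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. {\bf359} (2007), 3439--3481.

\end{thebibliography}
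\end{document}
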